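# Linear-time logics for recursive probabilistic systems: the price of disjunction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear-time fixpoint logics over probabilistic systems that have a stack and whose executions are trees. For finite-state systems, the probabilistic Rabin tree theorem states that every regular property has a computable, algebraic probability. We determine exactly what replaces this theorem under recursion: the probabilities of regular properties are precisely the reals in $[0,1]$ definable in fixpoint arithmetic, and almost-sure model checking is many-one equivalent to the theory of fixpoint arithmetic. All these reals already arise from one deterministic pushdown tree decorated with fair coin flips, and from Cîrstea's coalgebraic linear-time logic extended with a single disjunctive connective. A single counter suffices to make it undecidable whether a probability is $0$ or $1$. In contrast, we prove that almost-sure model checking for Cîrstea's logic itself is decidable on all pushdown systems, even when conjunctions are added.

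## 1. Introduction

Cîrstea [Cîr24] develops linear-time logics uniformly for systems with weights in a semiring. The framework covers systems whose individual executions are trees, for instance because a step may create a process. A formula describes a set of executions, and its value at a state is the measure of that set. To obtain a step-wise semantics, the logic excludes conjunctions, and permits only those disjunctions that are resolved by the current label. On words this costs no expressive power. On trees it does: one cannot say that something happens in the left *or* in the right subtree.

For finite probabilistic systems, this restriction is not needed for decidability. Niwiński, Parys and Skrzypczak [NPS23] compute the probability of any property definable in monadic second-order logic (MSO), and show that it is algebraic. It is natural to ask whether the same can be done for recursive systems, and two special cases are encouraging. Without probability, MSO is decidable on trees generated by pushdown systems [Cou95, Wal01]. With probability but word-shaped executions, $\omega$-regular model checking of pushdown systems is decidable [EKM06].

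We show that these two results have no common generalisation, and we determine the exact degree of the failure. We also show that Cîrstea's restriction on disjunction restores decidability of almost-sure model checking. In more detail:

- Randomness lets a formula perform *exact* arithmetical tests on the stack (Proposition 3.3). As a result, fixpoint arithmetic can be interpreted in a single system (Theorem 4.1).
- Conversely, the value of any formula on any pushdown system is definable in fixpoint arithmetic. Together these facts give our main result, an exact description of the possible values and of the degree of almost-sure model checking (Theorem 5.4).
- On a fixed one-counter system, no algorithm separates formulas of value $0$ from formulas of value $1$ (Theorem 4.2).
- For Cîrstea's logic with conjunctions added, it is decidable whether a formula has value $1$ on a given pushdown system (Theorem 6.1).

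Section 2 fixes the logics and the systems. Section 3 constructs the tests, and Section 4 derives the lower bounds from them. Section 5 proves the matching upper bound. Section 6 treats the logic without disjunction, and Section 7 lists what remains open.

### Related Work

Before [NPS23], probabilities of tree properties over finite systems were computed for deterministic automata [CDK12], game automata [MM15] and weak automata [NPS20]. Regular tree languages were shown to be measurable in [GMMS17].

Several of our ingredients have precedents.

- The connectives $\otimes$ and $\oplus$ below behave like Mio's independent product and coproduct. Testing for probability $1$ by a greatest fixpoint of products is his idea [Mio12].
- Kobayashi, Dal Lago and Grellois [KDG20] combine a critical recursion with an encoding of polynomials to prove that almost-sure termination of second-order probabilistic programs is undecidable. Section 3 uses both devices, but places them in the specification and keeps the system first-order. Recognising the sign of a polynomial by a cut point goes back to [Tur69].
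- Fixpoint arithmetic is due to Lubarsky [Lub93], and was related to the modal $\mu$-calculus by Bradfield [Bra98].
- Section 6 adapts the decomposition of runs at stack minima from [EKM06].

The closest hardness result is that of Mitani, Kobayashi and Tsukada [MKT21], who encode fixpoint arithmetic in a higher-order probabilistic logic. PCTL is also undecidable on probabilistic pushdown systems [BKS05]. Both logics have probability thresholds in their syntax. Our formulas have none: each defines an ordinary regular set of trees, and probability is taken only once, at the end.

## 2. Preliminaries

### 2.1. Trees and Logics

Let $\Lambda$ be a finite set of labels with finite arities, and let $F=\coprod_{\lambda\in\Lambda}\mathsf{Id}^{\mathsf{ar}(\lambda)}$. The final $F$-coalgebra $Z$ consists of the finite and infinite $\Lambda$-trees. The *full logic* has syntax
$$\varphi::=\bot\mid\top\mid x\mid\langle\lambda\rangle(\varphi_1,\dots,\varphi_{\mathsf{ar}(\lambda)})\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\mu x.\varphi\mid\nu x.\varphi .$$
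Under a valuation $V$, a formula denotes a set $[\![\varphi]\!]^V\subseteq Z$. A tree satisfies $\langle\lambda\rangle(\varphi_1,\dots)$ if its root is labelled $\lambda$ and its $i$th immediate subtree satisfies $\varphi_i$ for each $i$. Closed formulas and MSO sentences can be effectively translated into each other, and alternation-free formulas translate into weak MSO [AN01].

We use one standard property of this semantics.

**Lemma 2.1.** *Denotations commute with inverse images along coalgebra homomorphisms. In particular, if $Z_0\subseteq Z$ is closed under subtrees, then $[\![\varphi]\!]^V\cap Z_0$ depends only on the restriction of $V$ to $Z_0$.*

*Proof.* Inverse images commute with the connectives and with arbitrary unions and intersections. They therefore commute with the transfinite approximants of every fixpoint. ∎

**Definition 2.2.** The logic $\mathcal L$ of [Cîr24] is the fragment without $\wedge$ in which disjunction is only applied to modal formulas with pairwise distinct labels. The logic $\mathcal L^\wedge$ additionally allows arbitrary conjunctions.

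### 2.2. Pushdown Coalgebras

**Definition 2.3.** A *pushdown coalgebra* is given by finite sets $P$ of control states and $\Gamma$ of stack symbols, and by a rational probability distribution on $F(P\times\Gamma^{\le2})$ for each *head* $(p,A)\in P\times\Gamma$. Its states are the *configurations* $(p,\gamma)$, where the stack $\gamma$ ends in a bottom marker that is never removed.

In configuration $(p,A\gamma)$, the system draws some $\lambda((p_1,\alpha_1),\dots,(p_k,\alpha_k))$ and emits $\lambda$. It then continues independently from each $(p_i,\alpha_i\gamma)$.

Thus every child receives a copy of the stack. A configuration $c$ induces a probability measure $\Pr_c$ on $Z$. We take its completion, because even $\mathcal L$ defines non-Borel sets of trees [NW03]. The path-based semantics of a closed formula is its *value*
$$\mathsf{val}_c(\varphi)=\Pr\nolimits_c([\![\varphi]\!]).$$
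This is well defined by [GMMS17], or by Lemma 5.1 below. We use the same notation when free variables are assigned measurable sets.

### 2.3. Fixpoint Arithmetic

*Fixpoint arithmetic* is first-order logic over $(\mathbb N,+,\times)$ with least and greatest fixpoints of positive operators [Lub93]. We use the normal form
$$\theta::=Q(\bar x)\ge0\mid X(\bar x)\mid\theta\wedge\theta\mid\theta\vee\theta\mid\exists y.\theta\mid\forall y.\theta\mid[\sigma X(\bar y).\theta](\bar x).$$
Here $Q$ is an integer polynomial, $\sigma\in\{\mu,\nu\}$, and the body of a fixpoint has no free number variables other than $\bar y$. The body may have free relation variables. To reach this form, push negations inwards and turn the parameters of each fixpoint into extra arguments.

We write $\mathrm{Th}_\mu$ for the set of true sentences. A real $r$ is *$\mu$-definable* if $\{q\in\mathbb Q\mid q<r\}$ is definable in fixpoint arithmetic, and *arithmetical* if this set is definable without fixpoints. Every $\Pi^1_1$ set and every $\Sigma^1_1$ set is definable in fixpoint arithmetic.

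## 3. Exact Tests from Coin Flips

**Definition 3.1.** The pushdown coalgebra $\mathcal U$ has one control state. We identify its configurations with words $\gamma\in\{0,1\}^*$, written with the top on the left. In configuration $\gamma$ it emits the top symbol (or $\#$ if $\gamma$ is empty), paired with a fair coin $\mathsf h$ or $\mathsf t$. It has five successors:

| direction | $0$ | $1$ | $\mathsf{pop}$ | $L$ | $R$ |
|---|---|---|---|---|---|
| configuration | $0\gamma$ | $1\gamma$ | $\gamma$ without its top | $\gamma$ | $\gamma$ |

Popping the empty word leaves it unchanged.

The coins are the only source of randomness in $\mathcal U$, and they never influence the stack.

Let $\bigcirc_i\varphi$ state that the subtree in direction $i$ satisfies $\varphi$. A *case distinction* selects, according to the current label, a formula of the form $\bigcirc_i\varphi$. Both constructs belong to $\mathcal L$. Define
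$$\varphi\otimes\psi=\bigcirc_L\varphi\wedge\bigcirc_R\psi,\qquad \varphi\oplus\psi=\bigcirc_L\varphi\vee\bigcirc_R\psi .$$
Let $\mathsf{avg}(\varphi,\psi)$ be $\bigcirc_L\varphi$ if the current coin is $\mathsf h$, and $\bigcirc_L\psi$ otherwise. The connectives $\otimes$ and $\mathsf{avg}$ are expressible in $\mathcal L$. We write $\mathcal L^\oplus$ for the extension of $\mathcal L$ by $\oplus$.

Suppose that $\varphi$ and $\psi$ have values $a$ and $b$ at $\gamma$. By independence, $\varphi\otimes\psi$, $\varphi\oplus\psi$ and $\mathsf{avg}(\varphi,\psi)$ have values
$$ab,\qquad a+(1-a)b,\qquad (a+b)/2 \tag{1}$$
at $\gamma$. These operations are continuous. Fixpoints produce a discontinuous one.

**Lemma 3.2.** *For fresh variables $y$ and $z$, let*
$$\mathsf T(\varphi)=\nu z.\Big(\big(\mu y.\,\varphi\oplus(y\otimes y)\big)\otimes z\Big).$$
*Then $\mathsf{val}_\gamma(\mathsf T(\varphi))$ is $1$ if $\mathsf{val}_\gamma(\varphi)\ge\frac12$, and $0$ otherwise.*

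*Proof.* Each of the two operators inspects its argument at finitely many subtrees, so its fixpoint is reached after $\omega$ steps.

Let $a=\mathsf{val}_\gamma(\varphi)$. By (1), the approximants of the inner fixpoint have values $e_0=0$ and $e_{k+1}=a+(1-a)e_k^2$. Their limit $e$ is the least non-negative solution of
$$(1-e)\big(a-(1-a)e\big)=0 .$$
Hence $e=1$ when $a\ge\frac12$, and $e=a/(1-a)<1$ otherwise. The approximants of the outer fixpoint have values $e^k$, and the claim follows. ∎

We say that a stack *holds* $(n_1,\dots,n_k)\in\mathbb N^k$ if it begins with $1^{n_1}0\cdots1^{n_k}0$.

**Proposition 3.3.** *From $Q\in\mathbb Z[x_1,\dots,x_k]$ one can compute a closed, alternation-free formula $\mathsf{test}_Q\in\mathcal L^\oplus$ whose value at every stack is $0$ or $1$. At a stack holding $\bar n$, the value is $1$ if and only if $Q(\bar n)\ge0$.*

*Proof.* For each tuple $\bar d$ of natural numbers we define a formula $B(\bar d)$. It states that, along the branch that pops the stack, exactly $d_i$ heads are seen in the $i$th block of $1$s, for each $i$.

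Put $B()=\top$ and $B(-1,\bar d)=\bot$. For $d\ge0$, let $B(d,\bar d)$ be the least fixpoint in $y$ of the following case distinction:

- on $(1,\mathsf t)$, take $\bigcirc_{\mathsf{pop}}\,y$;
- on $(1,\mathsf h)$, take $\bigcirc_{\mathsf{pop}}B(d-1,\bar d)$;
- if the top symbol is $0$ and $d=0$, take $\bigcirc_{\mathsf{pop}}B(\bar d)$;
- otherwise take $\bigcirc_{\mathsf{pop}}\bot$.

At a stack holding $\bar n$, the value of $B(d_1,\dots,d_k)$ is
$$2^{-(n_1+\dots+n_k)}\prod_i\binom{n_i}{d_i}.$$
Define $\overline B(\bar d)$ by the same recursion, with the outcomes $\top$ and $\bot$ exchanged. On a stack holding $\bar n$ the recursion terminates, so the values of $B(\bar d)$ and $\overline B(\bar d)$ sum to $1$.

Write $Q=\sum_{\bar d}c_{\bar d}\prod_i\binom{x_i}{d_i}$ with integer coefficients $c_{\bar d}$. Form a list containing $c_{\bar d}$ copies of $B(\bar d)$ when $c_{\bar d}>0$, and $-c_{\bar d}$ copies of $\overline B(\bar d)$ when $c_{\bar d}<0$. Pad the first group with $\bot$ and the second with $\top$ until each has $2^{m-1}$ entries, for some $m\ge1$. Combine the $2^m$ entries by a balanced tree of $\mathsf{avg}$ connectives.

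At a stack holding $\bar n$, the resulting formula $\varphi$ has value
$$\tfrac12+2^{-m-(n_1+\dots+n_k)}\,Q(\bar n).$$
Take $\mathsf{test}_Q=\mathsf T(\varphi)$ and apply Lemma 3.2. No fixpoint subformula has a free variable, so the formula is alternation-free. ∎

## 4. Expressiveness of $\mathcal L^\oplus$

### 4.1. Interpreting Fixpoint Arithmetic

**Theorem 4.1.** *Given a formula $\theta(\bar x)$ of fixpoint arithmetic without free relation variables, one can compute a closed formula $\theta^{\bar x}\in\mathcal L^\oplus$ such that, at every stack $\gamma$ of $\mathcal U$ holding $\bar n$,*
$$\mathsf{val}_\gamma(\theta^{\bar x})=\begin{cases}1&\text{if }\mathbb N\models\theta(\bar n),\\0&\text{otherwise.}\end{cases}$$
*If $\theta$ has no fixpoints, then $\theta^{\bar x}$ is alternation-free.*

*Proof.* Let $G$ be the configuration graph of $\mathcal U$, with its five successor functions. We view each $\mathsf{test}_Q$ as an atomic proposition on $G$, true at the stacks where its value is $1$. We first give the translation, then verify it on $G$, and finally transfer it to random executions.

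*The translation.* Since $L$ and $R$ are loops in $G$, the connectives $\otimes$ and $\oplus$ act on $G$ as intersection and union. For a fresh variable $u$, put
$$\mathsf{some}(\varphi)=\bigcirc_0\,\mu u.(\varphi\oplus\bigcirc_1u),\qquad \mathsf{all}(\varphi)=\bigcirc_0\,\nu u.(\varphi\otimes\bigcirc_1u).$$
At $\gamma$, these state that $\varphi$ holds at $1^n0\gamma$ for some $n$ and for all $n$, respectively.

Let $\bar z=(z_1,\dots,z_l)$ be variables taken from $\bar x$, and let $Q(y_1,\dots,y_l,\bar x)=-\sum_i(y_i-z_i)^2$. Put
$$\mathsf{copy}_{\bar z}^{\bar x}(\varphi)=\mathsf{some}^l(\mathsf{test}_Q\otimes\varphi).$$
Suppose that $\gamma$ holds values for $\bar x$, and let $\bar m$ be the resulting values of $\bar z$. Then $\mathsf{copy}_{\bar z}^{\bar x}(\varphi)$ is true at $\gamma$ exactly when $\varphi$ is true at $1^{m_1}0\cdots1^{m_l}0\,\gamma$.

Let $\bar x$ list distinct variables, including the free number variables of $\theta$. Renaming bound variables as necessary, define
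$$\begin{aligned}
(Q\ge0)^{\bar x}&=\mathsf{test}_{Q(\bar x)}, & (X(\bar z))^{\bar x}&=\mathsf{copy}_{\bar z}^{\bar x}(X),\\
(\theta_1\wedge\theta_2)^{\bar x}&=\theta_1^{\bar x}\otimes\theta_2^{\bar x}, & (\theta_1\vee\theta_2)^{\bar x}&=\theta_1^{\bar x}\oplus\theta_2^{\bar x},\\
(\exists y.\theta)^{\bar x}&=\mathsf{some}(\theta^{y\bar x}), & (\forall y.\theta)^{\bar x}&=\mathsf{all}(\theta^{y\bar x}),
\end{aligned}$$
$$([\sigma X(\bar y).\theta](\bar z))^{\bar x}=\mathsf{copy}_{\bar z}^{\bar x}(\sigma X.\theta^{\bar y}).$$
If $\theta$ has no fixpoints, then every fixpoint subformula of $\theta^{\bar x}$ is closed. This gives the last claim of the theorem.

*Correctness on $G$.* Say that a set $S$ of stacks *represents* $A\subseteq\mathbb N^k$ if, for every stack $\gamma$ holding a $k$-tuple $\bar n$, we have $\gamma\in S$ exactly when $\bar n\in A$. Suppose that each free relation variable is assigned a relation and a set representing it. We claim that the denotation of $\theta^{\bar x}$ in $G$ then represents the relation defined by $\theta$.

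The proof is by induction on $\theta$. Every case other than a fixpoint follows from Proposition 3.3 and the descriptions of the macros.

For $\sigma X(\bar y).\theta$, the induction hypothesis states that the operator defined by $\theta^{\bar y}$ sends any representative of $A$ to a representative of the image of $A$ under $\theta$. Representation is also preserved by arbitrary unions and intersections, including empty ones. So at every ordinal stage, the approximant in $G$ represents the approximant in $\mathbb N$. The same is therefore true of the fixpoints, and the outer $\mathsf{copy}$ supplies the arguments $\bar z$.

*Transfer to executions.* An execution $t$ of $\mathcal U$ determines its initial stack $s(t)$, which can be read along its $\mathsf{pop}$-branch. Let $Z_0$ consist of the executions $t$ such that, for every subtree $t'$ of $t$ and every $Q$,
$$t'\in[\![\mathsf{test}_Q]\!]\iff\mathsf{val}_{s(t')}(\mathsf{test}_Q)=1 .$$
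There are countably many nodes and polynomials, and each test has value $0$ or $1$. Hence $\Pr_\gamma(Z_0)=1$ for every $\gamma$.

The set $Z_0$ is closed under subtrees. The map $s:Z_0\to G$ commutes with the five successor functions, and it preserves and reflects the tests. Outside the tests, $\theta^{\bar x}$ does not inspect labels. By Lemma 2.1, with the tests regarded as labels, a tree $t\in Z_0$ satisfies $\theta^{\bar x}$ if and only if $s(t)$ does so in $G$. ∎

### 4.2. A Single Counter

Let $\mathcal O$ be obtained from $\mathcal U$ by deleting direction $0$ and using only the stacks $1^n$. This is a one-counter system, and (1) and Lemma 3.2 apply to it unchanged. We can no longer keep several numbers on the stack. Instead, we use the counter as a clock and store data in the probabilities themselves.

**Theorem 4.2.** *From a two-counter machine $M$ one can compute a closed formula of $\mathcal L^\oplus$ whose value at the empty stack of $\mathcal O$ is $1$ if $M$ halts, and $0$ otherwise. Hence no algorithm approximates values on $\mathcal O$ with error less than $\frac12$.*

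*Proof.* The machine starts in state $q_0$ with both counters zero, and its halting state loops. Each other state either increments a counter, or tests a counter and decrements it when it is positive.

We introduce variables $X_q$ for the states $q$, and $A_i,B_i$ for $i=1,2$. Their intended values at $1^n$ are as follows.

- $X_q$ has value $1$ if $M$ is in state $q$ after $n$ steps, and $0$ otherwise.
- $A_i$ has value $2^{-a}$ and $B_i$ has value $2^{-b}$, where $a$ and $b$ count the increments and decrements of counter $i$ during these steps.

We temporarily allow negation, and put
$$\begin{gathered}
N_i=\mathsf T(\mathsf{avg}(A_i,\neg B_i)),\qquad H=\mathsf{avg}(\top,\bot),\\
I_i=\bigoplus_{q\text{ increments }i}X_q,\qquad D_i=\Big(\bigoplus_{q\text{ tests }i}X_q\Big)\otimes\neg N_i .
\end{gathered}$$
The variables are defined by case distinction on the top symbol. On the empty stack, $X_{q_0}$, $A_i$ and $B_i$ are true and the other $X_q$ are false. On a non-empty stack,
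$$\begin{aligned}
X_q&=\bigcirc_{\mathsf{pop}}\bigoplus_{q'\xrightarrow{g}q}(X_{q'}\otimes g),\\
A_i&=\bigcirc_{\mathsf{pop}}\big(A_i\otimes(\neg I_i\oplus H)\big),\\
B_i&=\bigcirc_{\mathsf{pop}}\big(B_i\otimes(\neg D_i\oplus H)\big).
\end{aligned}$$
The first equation ranges over the transitions of $M$ into $q$. The guard $g$ is $\top$, $N_i$ or $\neg N_i$, according as the transition is unconditional, requires counter $i$ to be zero, or requires it to be positive.

At a node with stack $1^{n+1}$, the right-hand sides consult these variables only at nodes with stack $1^n$. So, by induction on $n$, the equations have a unique solution on the executions of $\mathcal O$.

The same induction shows that this solution has the intended values. Given those values at $1^n$, Lemma 3.2 shows that $N_i$ has value $1$ if $2^{-a}\ge2^{-b}$, and $0$ otherwise. Since $a\ge b$, this is an exact zero test. Thus $I_i$ and $D_i$ have values in $\{0,1\}$, recording whether the next step increments or decrements counter $i$. By (1), the equations then update the state and halve the appropriate values.

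To remove negation, add a barred copy of each variable, defined by the De Morgan dual equation. Duality exchanges $\otimes$ with $\oplus$, $\mu$ with $\nu$, and $\top$ with $\bot$, and it preserves case distinctions. The resulting system is positive. By induction on $n$, in any of its solutions the barred variables denote the complements of the unbarred ones on executions of $\mathcal O$. By Bekić's principle, each component of the least solution is defined by a closed formula of $\mathcal L^\oplus$.

The required formula is $\mu u.(X_{\mathrm{halt}}\oplus\bigcirc_1u)$. ∎

## 5. Characterisation of the Path-Based Semantics

We now show that values never leave fixpoint arithmetic. The difficulty is that our formulas take fixpoints over sets of trees, whereas fixpoint arithmetic takes them over sets of numbers. We first pass to sets modulo null sets, and then represent these monotonically by sets of numbers.

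Fix a pushdown coalgebra and effectively enumerate its configurations as $c_0,c_1,\dots$, allowing repetitions. Let $m$ be the completion of $\sum_i2^{-i-1}\Pr_{c_i}$. Let $\mathbb B$ be the complete lattice of $m$-measurable subsets of $Z$ modulo $m$-null sets.

Conditional on a node being present, the subtree at that node is distributed according to a mixture of the measures $\Pr_{c_i}$. Consequently,
$$\text{if }N\text{ is null, so is the set of trees having a subtree in }N. \tag{2}$$
The modal operators therefore act on $\mathbb B$, and every formula has an interpretation $[\![\varphi]\!]_{\mathbb B}$ with its fixpoints computed in $\mathbb B$.

The next lemma uses a classical exhaustion argument; compare [GMMS17, NPS23].

**Lemma 5.1.** *If $V$ assigns measurable sets to the variables, then $[\![\varphi]\!]^V$ is measurable, and its class is $[\![\varphi]\!]_{\mathbb B}$ evaluated at the classes of $V$.*

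*Proof.* We use induction on $\varphi$, for all $V$ at once. Only fixpoints need an argument. We treat $\mu x.\varphi$, as the other case is dual.

Let $A_\alpha$ be its approximants. By the induction hypothesis, $A_\alpha$ is measurable for countable $\alpha$, and its class is the corresponding approximant in $\mathbb B$. There is no strictly increasing $\omega_1$-sequence of reals, so $N=A_{\alpha+1}\setminus A_\alpha$ is null for some countable $\alpha$. The class of $A_\alpha$ is then the least fixpoint in $\mathbb B$.

Let $Z_0$ consist of the trees with no subtree in $N$. This set is closed under subtrees, and has full measure by (2). Lemma 2.1 and transfinite induction give $A_\beta\cap Z_0=A_\alpha\cap Z_0$ for all $\beta\ge\alpha$. Hence $[\![\mu x.\varphi]\!]^V$ agrees with $A_\alpha$ outside a null set. ∎

Write $t|_n$ for the pair consisting of $n$ and the part of $t$ at depths less than $n$. Let $W$ be the set of all such prefixes, coded by natural numbers, and let $[w]$ be the cylinder of $w\in W$. Define monotone maps $\mathsf{code}:\mathbb B\to\mathcal P(W)$ and $\mathsf{dec}:\mathcal P(W)\to\mathbb B$ by
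$$\begin{aligned}
\mathsf{code}(A)&=\{w\mid m(A\cap[w])>\tfrac12m([w])\},\\
\mathsf{dec}(X)&=\{t\mid t|_n\in X\text{ for all sufficiently large }n\}.
\end{aligned}$$
Lévy's zero–one law gives
$$\mathsf{dec}\circ\mathsf{code}=\mathsf{id}_{\mathbb B}. \tag{3}$$

**Lemma 5.2.** *Let $o$ be one of $\bot,\top,\vee,\wedge,\langle\lambda\rangle$, or the identity. The condition*
$$w\in\mathsf{code}\big(o(\mathsf{dec}X_1,\dots,\mathsf{dec}X_k)\big)$$
*is effectively expressible by a first-order arithmetical formula in which the $X_i$ occur only positively.*

*Proof.* Let $D_{a,b}(X)$ be the set of trees $t$ with $t|_n\in X$ for all $a\le n\le b$. Then $\mathsf{dec}X=\bigcup_a\bigcap_{b\ge a}D_{a,b}(X)$. The operation $o$ commutes with increasing unions and decreasing intersections. So the measure of $[w]\cap o(\mathsf{dec}\bar X)$ is $\sup_a\inf_{b\ge a}f(w,a,b,\bar X)$, where
$$f(w,a,b,\bar X)=m\big([w]\cap o(D_{a,b}X_1,\dots,D_{a,b}X_k)\big).$$
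This number is monotone in $\bar X$ and depends on only finitely many bits of $\bar X$. For finite sets $\bar X$ it is a uniformly computable real. The required condition is therefore
$$\exists q\in\mathbb Q.\ \ q>\tfrac12m([w])\ \wedge\ \exists a\,\forall b\ge a\ \exists\text{ finite }\bar Y\subseteq\bar X.\ f(w,a,b,\bar Y)>q .$$
The sets $\bar X$ occur only in the inclusion $\bar Y\subseteq\bar X$, and they occur there positively. ∎

**Proposition 5.3.** *Given a pushdown coalgebra, a configuration $c$ and a closed formula $\varphi$ of the full logic, one can compute a formula of fixpoint arithmetic defining $\{q\in\mathbb Q\mid q<\mathsf{val}_c(\varphi)\}$.*

*Proof.* Associate a set variable $X$ with each variable $x$. Define terms denoting subsets of $W$ by
$$x^*=X,\qquad o(\bar\varphi)^*=\mathsf{code}(o(\mathsf{dec}\,\bar\varphi^*)),\qquad(\sigma x.\varphi)^*=\sigma X.\,\mathsf{code}(\mathsf{dec}\,\varphi^*).$$
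By Lemma 5.2, these terms are expressible in fixpoint arithmetic. We claim that, for all $\bar X$,
$$\mathsf{dec}(\varphi^*(\bar X))=[\![\varphi]\!]_{\mathbb B}(\mathsf{dec}\bar X).$$

For the connectives, this follows by induction from (3). For $\mu x.\varphi$, let $g$ be the operator on $\mathbb B$ defined by $\varphi$, and let $A$ be its least fixpoint. By the induction hypothesis, the operator in $(\mu x.\varphi)^*$ is $\mathsf{code}\circ g\circ\mathsf{dec}$. By (3), $\mathsf{code}A$ is one of its fixpoints.

If $X$ is any fixpoint of this operator, then $\mathsf{dec}X=g(\mathsf{dec}X)$, so $\mathsf{dec}X\ge A$. Hence $X=\mathsf{code}(g(\mathsf{dec}X))\supseteq\mathsf{code}A$. The least fixpoint is thus $\mathsf{code}A$, which decodes to $A$. Greatest fixpoints are treated dually, and the claim follows.

Since $\Pr_c$ is absolutely continuous with respect to $m$, we obtain
$$\mathsf{val}_c(\varphi)=\Pr\nolimits_c(\mathsf{dec}\,\varphi^*)=\sup_a\inf_{b\ge a}\Pr\nolimits_c(D_{a,b}(\varphi^*)).$$
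Comparing the right-hand side with a rational is first-order in the definable set $\varphi^*$. ∎

We can now state the main result.

**Theorem 5.4.** *For $r\in[0,1]$, the following are equivalent:*

1. *$r$ is the value of a closed formula of the full logic at a configuration of some pushdown coalgebra;*
2. *$r$ is the value of a closed formula of $\mathcal L^\oplus$ at the empty stack of $\mathcal U$;*
3. *$r$ is $\mu$-definable.*

*The same equivalence holds with alternation-free formulas in items 1 and 2, and arithmetical reals in item 3.*

*Moreover, deciding whether a formula has value $1$ is many-one equivalent to $\mathrm{Th}_\mu$. This holds both for the full logic over all pushdown coalgebras and for $\mathcal L^\oplus$ over $\mathcal U$. Hardness holds already for formulas whose value is $0$ or $1$.*

*Proof.* Item 2 trivially implies item 1, and item 1 implies item 3 by Proposition 5.3.

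Assume item 3, and write $r=\sum_{n\in A}2^{-n-1}$. The set $A$ is first-order definable from the cut of $r$, so some formula $\theta(x)$ defines it. Consider
$$\bigcirc_0\,\mu u.\ \mathsf{avg}(\theta^x,\bigcirc_1u).$$
From the empty stack, this formula evaluates $\theta^x$ at $1^n0$ with probability $2^{-n-1}$. By Theorem 4.1 its value is $r$, which gives item 2.

If $r$ is arithmetical, we can choose $\theta$ without fixpoints, and the displayed formula is then alternation-free. Conversely, an alternation-free formula is equivalent to a weak MSO sentence. It therefore defines a set of the form
$$\{t\mid\exists n_1\forall n_2\cdots\ C(t,\bar n)\},$$
where $C$ is decided from a finite prefix of $t$ of computable depth. Bound the quantifiers by $N_1,N_2,\dots$. The probability of the resulting set is a computable function of these bounds. By dominated convergence, the value is the iterated limit $\lim_{N_1}\lim_{N_2}\cdots$ of this function, so it is arithmetical.

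Finally, Theorem 4.1, applied to sentences, reduces $\mathrm{Th}_\mu$ to the value-$1$ problem on $\mathcal U$. Proposition 5.3 gives the reverse reduction for all pushdown coalgebras, because a value is $1$ exactly when it exceeds every rational $q<1$. ∎

The theorem can also be stated purely in terms of MSO. Let $\mathcal T$ be the execution tree of $\mathcal U$ from the empty stack, with the coins erased. It is the unfolding of a deterministic pushdown graph, so its MSO theory is decidable [Cou95].

**Corollary 5.5.** *Let $X$ be a subset of $\mathcal T$ chosen by independent fair coin flips. The set of MSO sentences that hold almost surely in $(\mathcal T,X)$ is many-one equivalent to $\mathrm{Th}_\mu$. In particular, it is both $\Pi^1_1$-hard and $\Sigma^1_1$-hard.*

*Proof.* The structure $(\mathcal T,X)$ is a random execution of $\mathcal U$. Apply Theorem 5.4 and the effective translations between MSO and the full logic. ∎

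## 6. Decidability without Disjunction

The only connective outside $\mathcal L$ used in Sections 3 and 4 was $\oplus$. We now show that it cannot be avoided.

**Theorem 6.1.** *Given a pushdown coalgebra, a configuration $c$ and a closed formula $\varphi\in\mathcal L^\wedge$, it is decidable whether $\mathsf{val}_c(\varphi)=1$.*

We use three known facts.

- The sets of predecessors and successors of a regular set of pushdown configurations are effectively regular [BEM97].
- For a probabilistic pushdown automaton with word-shaped executions, it is decidable whether an $\omega$-regular property of the sequence of heads has positive probability [EKM06].
- The first-order theory of the real field is decidable (Tarski).

### 6.1. Reduction to Components

In the evaluation game of $\varphi$, the verifier has no real choices: at a disjunction, the current label leaves at most one option that does not lose immediately. A tree thus violates $\varphi$ exactly when some play is won by the refuter. A play follows a single branch, so it can be guessed by a word automaton reading labels and directions.

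Determinise this automaton [McN66] and add its state to the control state. When a violation is witnessed by a finite prefix, redirect the corresponding transition to a rejecting loop. We obtain a pushdown coalgebra with priorities on its control states. It remains to decide whether, with positive probability, some infinite branch has an odd largest recurring priority.

A *stair* of an infinite branch is a node after which the stack height never drops below its current value. Every infinite branch has infinitely many stairs. A *link* is a non-empty path from a node $u$ to a node $v$ such that the height at $v$ is at least the height at $u$, and every intermediate node has height greater than that at $v$.

Consecutive stairs are joined by links. A finite path that never drops below its initial height decomposes uniquely into links.

Fix an odd priority $j$. For a head $h$, let $\mathcal P_h$ be the process that starts from $h$ with nothing below it on the stack, and discards every node whose stack is empty or whose priority exceeds $j$. Let $M(h,h')\in[0,\infty]$ be the expected number of links in $\mathcal P_h$ from the root to a node with head $h'$.

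The probability of a path is the product of its transition probabilities. Hence $M^n$ counts chains of $n$ links in expectation.

Form the graph on heads with an edge $h\to h'$ whenever $M(h,h')>0$. *Mark* this edge if one of the corresponding links can contain priority $j$. The graph and its marks are computable by pushdown reachability.

Let $K$ be a strongly connected component containing a marked edge, and let $h\in K$. A *$K$-branch* of $\mathcal P_h$ is an infinite branch all of whose stairs have heads in $K$. If a node of $\mathcal P_h$ has its head in $K$, then the entire chain of links leading to it has heads in $K$. So the $K$-branches are exactly the branches that visit heads in $K$ infinitely often.

Call $K$ *bad* if, with positive probability, $\mathcal P_h$ has a $K$-branch on which $j$ occurs infinitely often. By strong connectivity, this does not depend on the choice of $h\in K$.

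**Lemma 6.2.** *We have $\mathsf{val}_c(\varphi)<1$ if and only if, for some odd $j$, a bad component contains the head of a reachable configuration.*

*Proof.* A reachable bad component yields a violating branch with positive probability.

Conversely, consider a branch whose largest recurring priority is an odd $j$. From some stair onwards, its priorities are at most $j$ and the heads of its stairs remain in one component. That component contains a marked edge. There are only countably many choices of $j$, of the component and of the path leading to this stair. So if violation has positive probability, one of these choices has positive probability. ∎

### 6.2. Deciding Whether a Component Is Bad

Fix $K$ and $h_0\in K$. Call a configuration *useful* if it can reach a head in $K$, in zero or more steps, without being discarded. The useful configurations form a regular set.

Say that $K$ *splits* if some configuration reachable in $\mathcal P_{h_0}$ has a transition of positive probability with two useful children. This is decidable by regularity.

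Suppose that $K$ does not split. Then the useful nodes form a single path, and any $K$-branch must be this path. Annotate the stack with the run of an automaton recognising useful configurations. Following the unique useful child, and entering a sink when there is none, now defines an ordinary probabilistic pushdown automaton. The component is bad exactly when, with positive probability, this automaton visits both $K$ and priority $j$ infinitely often. That is decidable.

For the remaining case, let $M_K$ be the restriction of $M$ to $K$, and let $\rho$ be its spectral radius. Put $\rho=\infty$ if some entry of $M_K$ is infinite.

**Lemma 6.3.** *If $K$ splits, then $K$ is bad if and only if $\rho>1$.*

*Proof.* Suppose that $\rho>1$. For sufficiently large $\ell$, counting only links of length at most $\ell$ gives an irreducible matrix $M'$ with finite entries and spectral radius greater than $1$. Thus $(M')^n(h_0,h_0)$ grows exponentially along a subsequence.

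Precede the chains counted here by a fixed chain from $h_0$ to $h_0$ that contains priority $j$. The resulting endpoints occupy only $O(n)$ depths. So at some depth, the expected number of nodes of $\mathcal P_{h_0}$ that have head $h_0$ and have seen priority $j$ exceeds $1$.

These nodes are pairwise incomparable, so they start independent copies of $\mathcal P_{h_0}$. This embeds a supercritical Galton–Watson process. Each of its infinite lines is a $K$-branch with infinitely many occurrences of $j$, so $K$ is bad.

Now suppose, for a contradiction, that $\rho\le1$ and $K$ is bad. For $h\in K$, let $N_h$ be the number of $K$-branches of $\mathcal P_h$. The powers of $M_K$ are bounded, because $M_K$ has a positive Perron eigenvector. Distinct branches have distinct $n$th stairs for all large $n$. Fatou's lemma therefore gives $\mathbb E N_h<\infty$.

Let $v_h=\Pr(N_h=1)$. Let $Y_h^n$ count the nodes that are reached by a chain of $n$ links within $K$ and whose own copy of the process has exactly one $K$-branch. The process below a node is independent of the path leading to it, given its head. Hence
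$$\mathbb E\,Y_h^n=(M_K^nv)_h,\qquad Y_h^n\ge\mathbf 1[N_h=1]. \tag{4}$$
In particular, $v\le M_K^nv$. Multiplying by a positive left Perron eigenvector and using $\rho\le1$ shows that $v=M_K^nv$. By (4), almost surely $Y_h^n=\mathbf 1[N_h=1]$ for all $n$.

Since $N_h$ is almost surely finite, the $K$-branches eventually separate from one another. So $Y_h^n=N_h$ for large $n$, and therefore $N_h\le1$ almost surely.

However, $K$ splits, so $\mathcal P_{h_0}$ contains two useful siblings with positive probability. Each of them, independently and with positive probability, reaches a head in $K$ and continues with a $K$-branch. Hence $\Pr(N_{h_0}\ge2)>0$, a contradiction. ∎

*Proof of Theorem 6.1.* It remains only to decide whether $\rho\le1$.

Let $a(pA;q,\alpha)$ be the expected number of children $(q,\alpha)$ of the head $(p,A)$, taken to be $0$ if $p$ or $q$ has priority greater than $j$. Let $R(pA,q)$ be the expected number of nodes at which the stack $A$ is first emptied, in state $q$, along paths with priorities at most $j$. Decomposing such paths at their first step shows that $R$ is the least solution in $[0,\infty]$ of
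$$\begin{aligned}
R(pA,q)={}&a(pA;q,\varepsilon)+\sum_{r,B}a(pA;r,B)\,R(rB,q)\\
&+\sum_{r,B,C,s}a(pA;r,BC)\,R(rB,s)\,R(sC,q),
\end{aligned}$$
where $0\cdot\infty=0$.

A link is either a single step that does not pop, or a push followed by a matching return. Hence
$$M(pA,qB)=a(pA;q,B)+\sum_Ca(pA;q,BC)+\sum_{r,C}a(pA;r,CB)\,R(rC,q).$$

For the irreducible matrix $M_K$, we have $\rho\le1$ exactly when $M_Kw\le w$ for some strictly positive real vector $w$. By monotonicity, this holds exactly when such a vector exists for the matrix obtained from *some* solution $R$ of the equations.

Once we specify which entries of $R$ are zero, positive and finite, or infinite, this is an existential statement about real numbers. There are finitely many such specifications, so the statement is decidable. Together with Lemmas 6.2 and 6.3 and the non-splitting case, this proves the theorem. ∎

## 7. Conclusions and Future Work

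We characterised the path-based semantics of the full linear-time fixpoint logic over recursive probabilistic systems. Its values, which are algebraic for finite systems, become exactly the $\mu$-definable reals, and almost-sure model checking becomes equivalent to fixpoint arithmetic. A disjunction between two subtrees is enough to cause this. The restriction on disjunction in [Cîr24], introduced for semantic reasons, therefore also marks a boundary of decidability.

Three questions are left open. Theorem 6.1 concerns only value $1$: we have not shown that values of $\mathcal L$ on pushdown coalgebras can be approximated, or that their positivity can be decided. For one-counter systems we proved inapproximability, but did not identify the exact class of values. Finally, our results do not settle whether logical equivalence of two pushdown coalgebras is decidable. Already for word-shaped executions, that question contains the open multiplicity equivalence problem for context-free grammars.

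## References

- [AN01] A. Arnold and D. Niwiński. *Rudiments of μ-Calculus*. North-Holland, 2001.
- [BEM97] A. Bouajjani, J. Esparza and O. Maler. Reachability analysis of pushdown automata: application to model-checking. CONCUR 1997.
- [BKS05] T. Brázdil, A. Kučera and O. Stražovský. On the decidability of temporal properties of probabilistic pushdown automata. STACS 2005.
- [Bra98] J. Bradfield. The modal mu-calculus alternation hierarchy is strict. *Theoret. Comput. Sci.* 195, 1998.
- [CDK12] T. Chen, K. Dräger and S. Kiefer. Model checking stochastic branching processes. MFCS 2012.
- [Cîr24] C. Cîrstea. Linear-time logics – a coalgebraic perspective. *Log. Methods Comput. Sci.* 20(2:13), 2024.
- [Cou95] B. Courcelle. The monadic second-order logic of graphs IX: machines and their behaviours. *Theoret. Comput. Sci.* 151, 1995.
- [EKM06] J. Esparza, A. Kučera and R. Mayr. Model checking probabilistic pushdown automata. *Log. Methods Comput. Sci.* 2(1), 2006.
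- [GMMS17] T. Gogacz, H. Michalewski, M. Mio and M. Skrzypczak. Measure properties of regular sets of trees. *Inform. and Comput.* 256, 2017.
- [KDG20] N. Kobayashi, U. Dal Lago and C. Grellois. On the termination problem for probabilistic higher-order recursive programs. *Log. Methods Comput. Sci.* 16(4), 2020.
- [Lub93] R. Lubarsky. μ-definable sets of integers. *J. Symbolic Logic* 58(1), 1993.
- [McN66] R. McNaughton. Testing and generating infinite sequences by a finite automaton. *Inform. and Control* 9, 1966.
- [Mio12] M. Mio. Probabilistic modal μ-calculus with independent product. *Log. Methods Comput. Sci.* 8(4), 2012.
- [MKT21] Y. Mitani, N. Kobayashi and T. Tsukada. A probabilistic higher-order fixpoint logic. *Log. Methods Comput. Sci.* 17(4), 2021.
- [MM15] H. Michalewski and M. Mio. On the problem of computing the probability of regular sets of trees. FSTTCS 2015. arXiv:1510.01640.
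- [NPS20] D. Niwiński, M. Przybyłko and M. Skrzypczak. Computing measures of weak-MSO definable sets of trees. ICALP 2020. arXiv:2410.13479.
- [NPS23] D. Niwiński, P. Parys and M. Skrzypczak. The probabilistic Rabin tree theorem. LICS 2023. Extended version: arXiv:2304.12158.
- [NW03] D. Niwiński and I. Walukiewicz. A gap property of deterministic tree languages. *Theoret. Comput. Sci.* 303, 2003.
- [Tur69] P. Turakainen. Generalized automata and stochastic languages. *Proc. Amer. Math. Soc.* 21, 1969.
- [Wal01] I. Walukiewicz. Pushdown processes: games and model-checking. *Inform. and Comput.* 164, 2001.
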